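\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\newcommand{\M}{\operatorname{M}}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}

\title[Rank of Zariski-closed algebras]{The PI-generic rank of Zariski-closed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal bound for the PI-generic rank (basic rank) of a Zariski-closed algebra over an arbitrary field. If the radical satisfies $J^\nu=0$, the rank is at most $\max\{2,\nu-1\}$, whatever the semisimple part. For algebras with $1$ whose simple components have degree at least $d$, we determine the largest possible rank for every $d$, every $\nu$ and every base field.

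As a consequence, a variety has finite basic rank exactly when it is generated by finite dimensional algebras which are separable modulo their radicals, and whose radicals have bounded nilpotence index.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of generators needed to realize the polynomial identities (PI) of an algebra. The {\bf PI-generic rank}, or {\bf basic rank}, $\rk(A)$ of an algebra $A$ is the least $m$ for which the $m$-generated relatively free algebra of the variety $\Var(A)$ has the same identities as $A$. It equals $2$ for the free associative algebra, and is infinite for the Grassmann algebra in characteristic $0$; see \cite{KS} for the history. Belov-Kanel, Rowen and Vishne \cite{BRV1} showed that it is finite for every representable algebra. They pass to the Zariski closure, which has a nilpotent radical $J$, say $J^\nu=0$, and prove that
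$$\rk(A)\le \mu+\nu-1,$$
where $\mu$ is the rank of $A/J$ \cite[Theorem~7.10]{BRV1}. This is what makes their generic algebras finitely generated \cite[Theorems~7.15 and~7.20]{BRV1}. They note that the bound is $\nu+1$ over an infinite field, while their discussion of finite fields involves further logarithmic terms depending on the semisimple part \cite[Remark~7.12]{BRV1}.

For finite algebras the question goes back to Kruse \cite{Kr} and L'vov \cite{L}, who bounded the number of generators of a critical ring. The recent graded version of this theory gives $5\nu-3$ generators in the ungraded case \cite[Theorem~4.10]{BMD}. For nilpotent algebras the bound $\nu-1$ is classical, cf.~\cite[Corollary~4.5]{BMD}.

We determine the best possible bound. Call a triple $(F,d,\nu)$, consisting of a field and two positive integers, {\bf exceptional} if $F$ is infinite of characteristic $0$ or $>\nu$, the number $\nu$ is even and at least $6$, and $d^2$ divides $\nu-3$. Put
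$$\beta(F,d,\nu)=\begin{cases}
1+(\nu-3)/d^2 & \text{if $(F,d,\nu)$ is exceptional,}\\[2pt]
1+\big\lceil \max\{1,\nu-2\}/d^2\big\rceil & \text{otherwise.}
\end{cases}$$

\begin{thm}\label{main}
Let $F$ be any field, and let $d,\nu\ge1$.
\begin{enumerate}
\item The largest PI-generic rank of a Zariski-closed $F$-algebra with $J^\nu=0$ is $\max\{2,\nu-1\}$.
\item The largest PI-generic rank of a Zariski-closed $F$-algebra with $1$, such that $J^\nu=0$ and all simple components of $A/J$ have degree at least $d$, is $\beta(F,d,\nu)$.
\end{enumerate}
\end{thm}

Thus neither the number of simple components nor the size of their centers has any effect on the bound, even over $\F_2$, and large matrix blocks lower it. The characteristic does have an effect. For algebras with $1$ and $J^6=0$ over an infinite field, the maximum is $5$ in characteristics $2$, $3$ and $5$, and is $4$ otherwise.

In what follows $K$ is an algebraically closed field containing $F$. Algebras are associative and need not have $1$, and polynomials have no constant term unless we say otherwise. We write ``generated with $1$'' when the unit element may be used in addition to the generators.

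Section~\ref{s:back} collects the tools. In Section~\ref{s:fin} we approximate a Zariski-closed algebra by finite dimensional subalgebras. Along the way we sharpen the Wedderburn decomposition of \cite[Theorem~3.33]{BRV1}, by showing that all complements of the radical are closed and conjugate. Section~\ref{s:gen} counts generators of finite dimensional algebras.

The upper bounds are proved in Section~\ref{s:up}. There a nonzero evaluation of a polynomial is confined to one walk through the Peirce components. The critical case is a walk consisting of $\nu-1$ loops, where Frobenius gluing would appear to cost one more generator; we show that it does not. In Section~\ref{s:low} we construct algebras attaining the bounds.

Section~\ref{s:appl} contains the applications. Every subalgebra of $\M_n(K)$ has rank at most $\max\{2,n-1\}$, and the varieties of finite basic rank are characterized by a bound on the nilpotence index of the radical. We end with examples showing that the hypotheses are needed.

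\section{Background}\label{s:back}

\subsection{The PI-generic rank}

\begin{defn}
The rank $\rk(\mathcal V)$ of a variety $\mathcal V$ is the least $m\ge1$ such that $\mathcal V$ is generated by its free algebra on $m$ generators, or $\infty$ if there is none. We put $\rk(A)=\rk(\Var(A))$.
\end{defn}

\begin{rem}\label{crit}
Suppose $\mathcal V$ is generated by a class $\mathcal C$. Its free algebra on $m$ generators is a subdirect product of the $m$-generated subalgebras of the members of $\mathcal C$. Hence $\rk(\mathcal V)\le m$ iff every nonidentity of $\mathcal V$ is a nonidentity of one of these subalgebras.
\end{rem}

In \cite[Definition~7.8]{BRV1} the PI-generic rank is phrased in terms of a subalgebra, and is identified with the basic rank. For this identification the subalgebra must be allowed to lie in a direct power of $A$, as generic algebras do; see Example~\ref{inside}.

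\subsection{Classical results}

We need the following two theorems.

\begin{thm}[Wedderburn--Malcev; {\cite[Chapter~11]{P}}]\label{WM}
Let $J$ be a nilpotent ideal of an algebra $A$, with $A/J$ finite dimensional and separable. Then $J$ has a complementary subalgebra, and any two such subalgebras are conjugate under $1+J$. Every derivation of a separable algebra into a bimodule is inner.
\end{thm}

\begin{thm}[Razmyslov; {\cite[\S1.4]{R}}]\label{Raz}
For each $d$ there is a multilinear polynomial $\gamma(y_1,\dots,y_{d^2};y')$ over $\mathbb Z$, alternating in the $y_i$ and involving a further list $y'$ of indeterminates, whose values on $\M_d(k)$, for any field $k$, are scalar and not all zero.
\end{thm}

By alternation, $\gamma$ vanishes on every proper $k$-subalgebra of $\M_d(k)$, and
\begin{equation}\label{det}
\gamma(Ty_1,\dots,Ty_{d^2};y')=\det(T)\,\gamma(y_1,\dots,y_{d^2};y')
\end{equation}
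for every linear operator $T$ on $\M_d(k)$.

We write $\St_t$ for the standard polynomial of degree $t$. Note that $\St_t(y_1,\dots,y_{t-1},1)$ is $0$ for even $t$, and is $\St_{t-1}$ for odd $t$. By the Amitsur--Levitzki theorem, $\St_{2d}$ vanishes on $d\times d$ matrices over a commutative ring.

\subsection{Zariski-closed algebras}

An $F$-subalgebra of $\M_n(K)$ is {\bf Zariski-closed} if it is closed in the Zariski topology. We use these facts from \cite[\S3]{BRV1}. The closure of an $F$-subalgebra $A$ is an $F$-subalgebra with the same identities, and it equals $KA$ when $F$ is infinite. The image of a closed additive subgroup under a $K$-linear map is closed.

Let $A$ be Zariski-closed, and let $\pi$ run over the nonzero irreducible constituents of the $KA$-module $K^{(n)}$. The largest nilpotent ideal of $A$ is $J=A\cap\bigcap\ker\pi$. It is closed, and $J^n=0$. Each $\pi(A)$ is a closed prime ring spanning some $\M_e(K)$. Its center is a nonzero closed subring of $K$, so it is a finite field $L$ or $K$. Accordingly $\pi(A)\cong\M_e(L)$ or $\pi(A)=\M_e(K)$; cf.~\cite[\S3.3]{BRV1}. Choosing one $\pi_u$ for each of the maximal ideals $A\cap\ker\pi$, we get
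$$A/J=\prod_u A_u,\qquad A_u=\pi_u(A).$$
The matrix size $d_u$ of $A_u$ is called its {\bf degree}.

\section{Finite dimensional subalgebras of Zariski-closed algebras}\label{s:fin}

Over a finite field a Zariski-closed algebra is usually infinite, but its semisimple part is a limit of finite algebras.

\begin{prop}\label{closedWM}
Let $F$ be finite and $A$ Zariski-closed. Then $A=S\oplus J$, where $S$ is the closure of the union of a chain $T_1\subseteq T_2\subseteq\cdots$ of finite semisimple subalgebras. Each $T_i$ contains the unit of $S$, and its simple components have the degrees $d_u$. Every subalgebra complementary to $J$ is conjugate to $S$ under $1+J$, and hence is closed.
\end{prop}

\begin{proof}
Let $F_i\subset K$ be the extension of $F$ of degree $i!$. Put $A_{u,i}=A_u$ if $A_u$ is finite, and $A_{u,i}=\M_{d_u}(F_i)$ otherwise. By Theorem~\ref{WM} the algebras $\prod_uA_{u,i}$ lift to subalgebras $T_i$ of $A$. Conjugating them in turn, we may assume that $T_i\subseteq T_{i+1}$. Let $T=\bigcup T_i$, and let $S$ be the closure of $T$.

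For large $i$ we have $KS=KT_i$. This is an image of $K\otimes_FT_i$, so it is semisimple, and its nilpotent ideal $K(S\cap J)$ is zero. Next, $\pi_u(S)$ is closed and contains the dense subset $\bigcup_iA_{u,i}$ of $A_u$, so $\pi_u(S)=A_u$. Since $S$ contains lifts of the central idempotents of $A/J$, we get $S+J=A$.

Let $S'$ be another complement, and $s\mapsto s'$ the isomorphism $S\to S'$ which is the identity modulo $J$. The sets
$$\{j\in J:\ (1+j)s'=s(1+j)\text{ for all }s\in T_i\}$$
are closed and decreasing, and are nonempty by Theorem~\ref{WM}. So they have a common point, and after conjugating we may assume that $s'=s$ for $s\in T$. If $z$ is central in $S$, then $z'$ commutes with $T$, hence with $S$. Thus $z'-z$ is nilpotent and commutes with $z$, so $(z^Q)'=z^Q$ for any power $Q\ge n$ of the characteristic. The center of $S$ is a product of perfect fields, so $z'=z$ for all central $z$. As $S$ is generated by $T$ and its center, $S'=S$.
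\end{proof}

\begin{cor}\label{approx}
Let $A$ be Zariski-closed over any field $F$. Every nonidentity of $A$ is a nonidentity of a finite dimensional $F$-subalgebra $A'$ with the following properties. Its radical is $A'\cap J$, its semisimple part is separable with components of degrees $d_u$, and it has $1$ if $A$ does.
\end{cor}

\begin{proof}
For finite $F$ keep the notation above. For infinite $F$, write $A=S\oplus J$ with $S=\prod\M_{d_u}(K)$, and put $T=T_i=\prod\M_{d_u}(F)$. In both cases $T+J$ is dense in $A$. So the polynomial has a nonzero value at elements $s_l+j_l$, with $j_l\in J$ and all $s_l$ in one $T_i$. Let $A'$ be generated by $T_i$ and the $j_l$. It is finite dimensional since $J$ is nilpotent.
\end{proof}

\section{Generators of finite dimensional algebras}\label{s:gen}

In this section and the next, $k$ is a field which is finite or algebraically closed.

\subsection{Bridges and loops}

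Let $B=S\oplus J$ be a Wedderburn decomposition of a finite dimensional $k$-algebra with $1$. Write $S=\prod S_u$, where $S_u=\M_{d_u}(L_u)$ has unit $e_u$. Since $S\otimes_kS^{\mathrm{op}}$ is a product of matrix algebras over fields, every $S$-bimodule is a direct sum of simple ones. A simple bimodule $P$ satisfies $P=e_uPe_v$ for a unique pair $(u,v)$, and has dimension $d_ud_v$ over the field $\End(P)$.

\begin{defn}
$P$ is a {\bf bridge} if $u\ne v$, and a {\bf loop} at $u$ if $u=v$. A loop is {\bf straight} if $P\cong S_u$, and {\bf twisted} otherwise. We put $\delta_P=1$ for straight loops, and $\delta_P=0$ for all other $P$.
\end{defn}

For a loop, $\End(P)$ is $L_u$ acting from the left, and there is $\sigma\in\Gal(L_u/k)$ with
\begin{equation}\label{twist}
w\lambda=\sigma(\lambda)w\qquad(w\in P,\ \lambda\in L_u).
\end{equation}
The loop is straight iff $\sigma=1$. So twisted loops occur only for finite $k$, where they reflect the Frobenius gluing of \cite{BRV1}.

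The next lemma is a count of derivations of a familiar kind; compare \cite[\S2]{KMP}.

\begin{lem}\label{gens}
$B$ is generated with $1$ by $m$ elements iff the same holds for $S$, and the multiplicity $n_P$ of each simple bimodule $P=e_uPe_v$ in $J/J^2$ satisfies
$$n_P\le(m-1)d_ud_v+\delta_P.$$
\end{lem}

\begin{proof}
A subalgebra mapping onto $B/J^2$ is $B$, so we may assume $J^2=0$. Dimensions are taken over $\End(P)$. The elements of $P$ commuting with $S$ form a space isomorphic to $\Hom(S,P)$, of dimension $\delta_P$. So the inner derivations $S\to P$ form a space of dimension $d_ud_v-\delta_P$.

If $B$ has $m$ generators, the derivations $B\to P$ form a space of dimension at most $md_ud_v$. It contains the direct sum of the inner derivations and of $\Hom(J,P)$, whose elements are extended by zero on $S$. This gives the inequality.

Conversely, let $s_1,\dots,s_m$ generate $S$ with $1$. The subspace
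$$N_P=\{([s_1,w],\dots,[s_m,w]):w\in P\}$$
of $P^{(m)}$ has codimension $(m-1)d_ud_v+\delta_P\ge n_P$. For each $P$ choose $n_P$ vectors of $P^{(m)}$ independent modulo $N_P$. Take these as the coordinates of an element $(j_1,\dots,j_m)$ of $J^{(m)}\cong\bigoplus_P(P^{(m)})^{(n_P)}$. Then $(\phi(j_l))_l\notin N_P$ for every nonzero homomorphism $\phi\colon J\to P$.

Let $B'$ be generated with $1$ by the $s_l+j_l$. Then $B'+J=B$, and $B'\cap J$ is a sub-bimodule of $J$. If it is proper, it is killed by some $\phi\ne0$ as above. Setting $D(s)=\phi(j)$ for $s+j\in B'$ then defines a derivation $S\to P$. It is inner, so $(\phi(j_l))_l\in N_P$, a contradiction.
\end{proof}

\subsection{The semisimple part}

\begin{lem}\label{ssgens}
Let $m\ge2$, and let $S_1,\dots,S_r$ be finite dimensional simple $k$-algebras of degree at least $d$. Suppose $k$ is algebraically closed or $r\le(m-1)d^2+2$. Then $k\times S_1\times\dots\times S_r$ is generated with $1$ by $m$ elements.
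\end{lem}

\begin{proof}
By the Chinese Remainder Theorem, we need distinct ideals of the free algebra with $1$ on $m$ generators, other than the augmentation ideal, with quotients $S_1,\dots,S_r$. The ideals of this kind with quotient $C=\M_e(L)$ correspond to the orbits of $\operatorname{Aut}_kC$ on the nonzero $m$-tuples generating $C$ with $1$. For algebraically closed $k$ there are infinitely many orbits, as one sees by adding scalars to the first entry of a generating tuple.

Let $k$ be finite. It suffices to find $e^2+2$ orbits of pairs. Indeed, each generating pair extends in $|C|^{m-2}$ inequivalent ways, and
$$(e^2+2)\,2^{e^2(m-2)}\ge(m-1)e^2+2.$$
If $e=1$, take $a\ne0$ with $L=k[a]$. The pairs $(a,b)$, $b\in L$, and $(0,a)$ give at least three orbits.

If $e\ge2$, let $\tilde L=k[a]$ be the extension of $L$ of degree $e$, and let $\tau$ generate $\Gal(\tilde L/L)$. Then $C=\bigoplus_{i=0}^{e-1}\tilde L\tau^i$, a sum of pairwise nonisomorphic simple $\tilde L$-bimodules. Hence $a$ and $b=\sum b_i\tau^i$ generate $C$ whenever $b_1\ne0$. The automorphisms of $C$ fixing $a$ form the group $\tilde L^\times/L^\times$. So we get at least $(|L|-1)|L|^{e(e-1)}$ orbits, which is enough unless $C=\M_2(\F_2)$. In that case we have found four orbits. The pairs $(e_{12}+\alpha,e_{21}+\alpha')$, with $\alpha,\alpha'\in\F_2$, give four more, distinguished by their eigenvalues.
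\end{proof}

\section{Bounding the PI-generic rank}\label{s:up}

Let $A=S\oplus J$ be a finite dimensional $k$-algebra with $J^\nu=0$. Adjoin a new unit to get $A^+=k\oplus A$. Its semisimple part has one more component, $S_0=ke_0$, and we view $J$ as a bimodule over $S_0\times S$. If $A$ has $1$, then $e_0J=Je_0=0$.

For a sub-bimodule $M$ of $J$, let $U(M)$ be the set of $u\ne0$ with $e_uM+Me_u\ne0$. Let $A[M]$ be the subalgebra generated by $M$ and the $S_u$, $u\in U(M)$. Its radical is $M+M^2+\cdots$. Modulo its square, this radical is a homomorphic image of $M$.

\subsection{Reduction to a walk}

The inclusion--exclusion argument below is customary in the theory of critical algebras, cf.~\cite[Lemma~2.25]{L}. The bound on $|U(M)|$ parallels Siderov's bound on the number of simple components of a critical ring \cite{S}.

\begin{lem}\label{walk}
Let $f$ be an identity of $S$ but not of $A$. There are a direct sum $M=P_1\oplus\dots\oplus P_t$ of simple sub-bimodules of $J$, and elements $s_l\in\prod_{u\in U(M)}S_u$ and $w_{li}\in P_i$, with the following properties.
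\begin{enumerate}
\item The value of $f$ at $x_l=s_l+\sum_iw_{li}$ is nonzero. It equals the sum of those terms of its expansion in which every index $i=1,\dots,t$ occurs.
\item $t\le\nu-1$ and $|U(M)|\le\nu$.
\item Each bridge has multiplicity at most $\lfloor\nu/2\rfloor$ in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $J=\bigoplus P_i$ with $P_i$ simple, and expand a nonzero value of $f$ at elements $s_l+\sum_iw_{li}$. It becomes $\sum_Ig_I$, where $g_I$ collects the terms in which the set of occurring indices $i$ is exactly $I$. We have $g_\emptyset=0$. Choose $I$ minimal with $g_I\ne0$, say $I=\{1,\dots,t\}$, and let $M=\bigoplus_{i\in I}P_i$. Replacing $w_{li}$ by $0$ for $i\notin I$ changes the value of $f$ to $g_I$. The components of $s_l$ outside $U(M)$ annihilate $M$ on both sides, so they can be deleted. This proves (1).

A nonzero term of $g_I$ lies in a product $P_{i_1}\cdots P_{i_r}\ne0$ in which every $i\in I$ occurs. Here $r\le\nu-1$, and there are $u_0,\dots,u_r$ with $P_{i_j}=e_{u_{j-1}}P_{i_j}e_{u_j}$. This gives (2). Two consecutive factors cannot be isomorphic bridges, which gives (3).
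\end{proof}

\subsection{Walks consisting of loops}

By Lemma~\ref{gens}, $\nu-1$ copies of a twisted loop of degree $1$ require $\nu$ generators. The following lemma shows that one copy is redundant as far as identities are concerned.

\begin{lem}\label{loops}
In Lemma~\ref{walk}, suppose $t=\nu-1\ge2$ and all $P_i$ are isomorphic to one loop $P$ at $u$. Assume that either
\begin{enumerate}
\item $P$ is twisted; or
\item $k$ is algebraically closed, $u\ne0$, $t$ is odd, and $t!\ne0$ in $k$.
\end{enumerate}
Then $f$ is a nonidentity of $A[M']$ for some proper nonzero sub-bimodule $M'$ of $M$.
\end{lem}

\begin{proof}
Suppose $f$ vanishes on all these $A[M']$. Since $J^{t+1}=0$, a nonzero term containing all $t$ indices contains each of them exactly once.

(1) Put $L=L_u$ and $V=\Hom(P,M)$. This is a left $L$-space, with a basis consisting of isomorphisms $\iota_i\colon P\to P_i$. Write $w_{li}=\iota_i(\bar w_{li})$. For $\phi_1,\dots,\phi_t\in V$ define
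$$\psi(\phi_1,\dots,\phi_t)=\sum_{I\subseteq\{1,\dots,t\}}(-1)^{t-|I|}\,
f\Big(x_l\mapsto s_l+\sum_{i\in I}\phi_i(\bar w_{li})\Big).$$
This is the sum of the terms in which each $\phi_i$ occurs exactly once. Thus $\psi$ is a $k$-multilinear map into the left $L$-space $e_uAe_u$, and $\psi(\iota_1,\dots,\iota_t)\ne0$.

If the $\phi_i$ are dependent over $L$, then $\sum\phi_i(P)\ne M$, so $\psi(\phi_1,\dots,\phi_t)=0$. Displaying just two of the arguments, we have $\psi(\phi,\lambda\phi)=0$ for $\lambda\in L$. Linearizing gives $\psi(\phi,\lambda\phi')+\psi(\phi',\lambda\phi)=0$. The case $\lambda=1$ says that $\psi$ is skew-symmetric, and therefore
\begin{equation}\label{bal}
\psi(\phi,\lambda\phi')=\psi(\lambda\phi,\phi').
\end{equation}

Let $\sigma\neq1$ be as in \eqref{twist}, and fix $\lambda$ with $\sigma(\lambda)\ne\lambda$. On the $L$-space of $k$-multilinear maps $V^{(t)}\to e_uAe_u$, let $\Lambda_i$ be the operator which multiplies the $i$th argument by $\lambda$. By \eqref{bal}, $\Lambda_i\psi=\Lambda_j\psi$ for all $i,j$.

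Now write $\psi=\sum_{\rho\in\Sym_t}\psi_\rho$, where $\psi_\rho$ collects the terms whose radical factors appear in the order $\rho(1),\dots,\rho(t)$. Moving $\lambda$ to the left by \eqref{twist} gives
$$\Lambda_{\rho(r)}\psi_\rho=\sigma^{r-1}(\lambda)\,\psi_\rho .$$
So $\psi$ is a sum of joint eigenvectors of the $\Lambda_i$, and each list of eigenvalues contains both $\lambda$ and $\sigma(\lambda)$. Joint eigenspaces are independent, and on each of those that occur some $\Lambda_i-\Lambda_j$ acts as a nonzero scalar. Hence $\psi=0$, a contradiction.

(2) Here $P\cong S_u=\M_{d_u}(k)$. We have $e_uAe_u=\M_{d_u}(R)$, where $R$ is the centralizer of $S_u$ in $e_uAe_u$, and $P_i=S_uv_i$ with $v_i\in R\cap J$. Let $V$ be the span of the $v_i$. For a proper subspace $W$ of $V$, let $R_W\subseteq R$ be generated with $1$ by $W$. Then $f$ vanishes on $\M_{d_u}(R_W)$, which is $A[S_uW]$ when $W\ne0$.

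Write $w_{li}=c_{li}v_i$ with $c_{li}\in S_u$, and take noncommuting indeterminates $y_i$. The entries of the matrix $f(x_l\mapsto s_l+\sum_ic_{li}y_i)$ are identities of every $R_W$. As $k$ is infinite, so are their components multilinear in $y_1,\dots,y_t$. By Lemma~\ref{walk}(1), one such component $G$ has $G(v_1,\dots,v_t)\ne0$.

Since $G$ vanishes on dependent tuples from $V$, it is alternating on $V$. Its antisymmetrization is $c\St_t$ for some $c\in k$, and
$$c\St_t(v_1,\dots,v_t)=t!\,G(v_1,\dots,v_t)\ne0.$$
So $c\ne0$, and $\St_t$ is an identity of every $R_W$. Substituting $1$ shows that $\St_{t-1}$ is one too, because $t$ is odd. Any $t-1$ elements of $V$ lie in some $W$, so $\St_{t-1}$ vanishes on $V$. Expanding along the first factor gives $\St_t(v_1,\dots,v_t)=0$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{upper}
Let $A$ be a Zariski-closed $F$-algebra with $J^\nu=0$. Then $\rk(A)\le\max\{2,\nu-1\}$. If $A$ has $1$ and all $d_u\ge d$, then $\rk(A)\le\beta(F,d,\nu)$.
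\end{thm}

\begin{proof}
We use Remark~\ref{crit}. If $F$ is finite, Corollary~\ref{approx} lets us assume that $A$ is finite, and we put $k=F$. If $F$ is infinite, $A$ is a $K$-algebra, and we put $k=K$. This is harmless, since the $F$-subalgebra generated by any elements is dense in the $K$-subalgebra they generate.

For the first assertion put $d=1$ and $h=\max\{1,\nu-2\}$. For the second use the same $h$, except that $h=\nu-3$ for an exceptional triple. In all cases the asserted bound is $m=1+\lceil h/d^2\rceil\ge2$, and $\lfloor\nu/2\rfloor\le h$.

Let $f$ be a nonidentity of $A$. If $f$ does not vanish on $S$, it does not vanish on some $S_u$, which has two generators. Otherwise take $M$ as in Lemma~\ref{walk}. We claim that, after possibly shrinking $M$, the polynomial $f$ is a nonidentity of $A[M]$ and each $P$ has multiplicity at most $h+\delta_P$ in $M$.

For bridges this is Lemma~\ref{walk}(3). A loop can violate the bound only if its multiplicity is $\nu-1\ge2$, so that it accounts for all of $M$, and either it is twisted or we are in the exceptional case of the second assertion. In the latter case $u\ne0$, the number $t=\nu-1$ is odd, and $t!\ne0$ in $k$. In both cases Lemma~\ref{loops} lowers the multiplicity to at most $\nu-2$, which is within the bound. This proves the claim.

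Every $P=e_uPe_v$ occurring in $M$ has $d_u,d_v\ge d$, since the index $0$ does not occur when $A$ has $1$. Hence $h\le(m-1)d_ud_v$. If $k$ is finite, then also
$$|U(M)|\le\nu\le h+2\le(m-1)d^2+2.$$
By Lemmas~\ref{ssgens} and~\ref{gens}, $A[M]^+$ is generated with $1$ by $m$ elements. Subtracting scalars from them gives $m$ generators of $A[M]$.
\end{proof}

\section{Algebras of maximal PI-generic rank}\label{s:low}

In this section $k=F$ if $F$ is finite, and $k=K$ otherwise. Every finite dimensional $k$-algebra is then a Zariski-closed $F$-algebra. We begin with two small examples; the first is classical.

\begin{exmpl}\label{nil}
Let $A$ consist of the strictly upper triangular $\nu\times\nu$ matrices over $k$, where $\nu\ge3$. Then $\St_{\nu-1}$ is a nonidentity of $A$. On a $k$-subalgebra $B$ it induces an alternating map on $B/B^2$, so it vanishes if $B$ has fewer than $\nu-1$ generators. Thus $\rk(A)\ge\nu-1$.
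\end{exmpl}

\begin{exmpl}\label{four}
Let $A$ be the path algebra over $k$ of the quiver with arrows $a_1,a_2\colon1\to2$ and $b\colon2\to1$, modulo the paths of length $4$. It has $1$, and $J^4=0$. Put $c_i=[x_i,y_i]$ and $f=c_1c_2c_3-c_3c_2c_1$. The arrows are commutators, so $f$ takes the value $a_1ba_2-a_2ba_1\ne0$.

Let $B$ be generated with $1$ by two elements, and let $I$ be its radical. If $B/I=k$, then commutators lie in $I^2$, and $f$ vanishes on $B$. If $B/I=k\times k$, with lifted idempotents $\epsilon_1,\epsilon_2$, then by Lemma~\ref{gens} each of the two bridges occurs at most once in $I/I^2$. So there are $a\in\epsilon_1I\epsilon_2$ and $a'\in\epsilon_2I\epsilon_1$ such that $c_i\equiv\alpha_ia+\alpha_i'a'$ modulo $I^2$, with $\alpha_i,\alpha_i'\in k$. Then
$$c_1c_2c_3=\alpha_1\alpha_2'\alpha_3\,aa'a+\alpha_1'\alpha_2\alpha_3'\,a'aa'=c_3c_2c_1.$$
Thus $\rk(A)\ge3$.
\end{exmpl}

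\subsection{Matrices over local algebras}

Fix $t\ge2$. Let $R=k\oplus N$ be a finite dimensional algebra with $1$, whose radical $N$ satisfies $N^{t+1}=0$. Call a $k$-subalgebra $R'=k\oplus N'$ of $R$ {\bf small} if it is generated with $1$ by fewer than $t$ elements.

\begin{lem}\label{test}
Suppose some polynomial $f$ over $F$ is a nonidentity of $\M_d(R)$, but is an identity of $\M_d(R')$ for every small $R'$. Then
\begin{equation}\label{low}
\rk(\M_d(R))\ge1+\lceil(t-1)/d^2\rceil .
\end{equation}
\end{lem}

\begin{proof}
Take $\gamma$ from Theorem~\ref{Raz}, in new indeterminates. Then $f\gamma^{t+1}$ is a nonidentity of $\M_d(R)$. Suppose $(m-1)d^2+1<t$, and let $B$ be a $k$-subalgebra with $m$ generators. If the image of $B$ in $\M_d(k)$ is proper, then $\gamma(B)\subseteq\M_d(N)$, so $\gamma^{t+1}$ vanishes on $B$. Otherwise, by Theorem~\ref{WM}, a conjugate of $B$ contains $\M_d(k)$, and so equals some $\M_d(R')$. Lemma~\ref{gens} gives $\dim N'/N'^2\le(m-1)d^2+1<t$. Thus $R'$ is small, and $f$ vanishes on $B$. Hence $\rk(\M_d(R))>m$.
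\end{proof}

The case of finite fields in the next proposition is related to Mal'tsev's theorem on matrices over critical rings \cite{M}.

\begin{prop}\label{ext}
Let $R$ be the exterior algebra over $k$ on $v_1,\dots,v_t$. Then \eqref{low} holds if $F$ is finite, and also if $F$ has characteristic $0$ and $t$ is even.
\end{prop}

\begin{proof}
For small $R'$ the linear parts of the elements of $N'$ span a space of dimension less than $t$, so $N'^t=0$.

Let $|F|=q$, and put $\theta(x)=\prod_{j=1}^d(x^{q^j}-x)$. This is divisible by every monic polynomial of degree $d$ over $F$, so it is an identity of $\M_d(F)$. Hence $f=\theta(x_1)\cdots\theta(x_t)$ vanishes on $\M_d(R')$. Now substitute
$$x_i=e_{12}+\dots+e_{d-1,d}+v_ie_{d1}.$$
Then $x_i^d=v_i$ and $x_i$ is nilpotent, so $\theta(x_i)=v_iz_i$ with $z_i$ invertible. The value of $f$ is $v_1\cdots v_t\,\bar z_1\cdots\bar z_t\ne0$, where $\bar z_i$ is the image of $z_i$ in $\M_d(F)$.

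In characteristic $0$, let $f$ be the product of $t/2$ copies of $\St_{2d}$ in disjoint indeterminates, separated by further new indeterminates. Since $R'/N'^2$ is commutative, $\St_{2d}$ maps $\M_d(R')$ into $\M_d(N'^2)$. So $f$ vanishes on $\M_d(R')$. On the other hand,
$$\St_{2d}(ae_{11},be_{11},e_{12},e_{22},\dots,e_{d-1,d},e_{dd})=[a,b]e_{1d}.$$
Substituting $e_{d1}$ for the separating indeterminates, we see that $f$ takes the value $2^{t/2}v_1\cdots v_te_{1d}\ne0$.

In both cases Lemma~\ref{test} applies.
\end{proof}

\subsection{Infinite fields of positive characteristic}

Now let $F$ be infinite of characteristic $p$. We first treat $d=1$. Let $\Gamma_t$ be the $\F_p\Sym_t$-module of multilinear polynomials in $y_1,\dots,y_t$ which vanish when any one indeterminate is replaced by $1$.

\begin{lem}\label{sign}
If $t$ is even, or if $t\ge\max\{p,5\}$, then the sign module is a composition factor of $\Gamma_t$.
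\end{lem}

\begin{proof}
We have $\Gamma_2=\sgn$. Multiplication embeds the module induced from $\Gamma_t\otimes\Gamma_2$ into $\Gamma_{t+2}$, because different choices of the last two indeterminates involve different monomials. The module induced from $\sgn\otimes\sgn$ maps onto $\sgn$. So the assertion passes from $t$ to $t+2$. It remains to consider $t=p$ for odd $p$, and $t=5$ for $p=2$.

Let $p$ be odd. The nonzero element $[\St_{p-1}(y_1,\dots,y_{p-1}),y_p]$ of $\Gamma_p$ is alternating in $y_1,\dots,y_{p-1}$. So it generates a nonzero quotient of $\sgn\otimes\F_p^{(p)}$, where $\F_p^{(p)}$ is the permutation module. The group algebra of a cyclic group of order $p$ is local, so any vector with nonzero coordinate sum generates $\F_p^{(p)}$. Hence every nonzero quotient of $\F_p^{(p)}$ maps onto the trivial module, as required.

Let $p=2$. The nonzero element
$$\sum_{i\in\mathbb Z/5}[y_i,y_{i+1}]\,[[y_{i+2},y_{i+3}],y_{i+4}]$$
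of $\Gamma_5$ is fixed by a $5$-cycle. Taking fixed points under a group of odd order is exact, so some composition factor has a nonzero fixed vector. The simple $\F_2\Sym_5$-modules have dimensions $1,4,4$ \cite{J}. A $5$-cycle acts nontrivially on those of dimension $4$, and then without nonzero fixed vectors, since $2$ has order $4$ modulo $5$. So the trivial module, which is $\sgn$, occurs.
\end{proof}

\begin{lem}\label{local}
For $t$ as in Lemma~\ref{sign}, there are an algebra $R=K\oplus N$ with $N^{t+1}=0$, and a nonidentity $g\in\Gamma_t$ of $R$ which vanishes on all small subalgebras.
\end{lem}

\begin{proof}
Choose submodules $\Gamma'\subset\Gamma''$ of $\Gamma_t$ with $\Gamma''/\Gamma'\cong\sgn$, and take $g\in\Gamma''\setminus\Gamma'$. In the free $K$-algebra with $1$ on $v_1,\dots,v_t$, consider the span of the monomials of degree $>t$, the monomials of degree $t$ with a repeated letter, and the elements $g'(v_1,\dots,v_t)$ for $g'\in\Gamma'$. This is an ideal; let $R$ be the quotient.

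Then $g(v_1,\dots,v_t)\ne0$, and $g$ is alternating on the span of the $v_i$. The value of $g$ depends only on the classes of its arguments in $R/(K+N^2)$. The image of a small subalgebra in this space has dimension less than $t$, so $g$ vanishes on it.
\end{proof}

To pass to matrices we combine Razmyslov's formula \eqref{det} with Frobenius powers, which turn the values of central polynomials into scalars.

\begin{prop}\label{frob}
For $R$ as in Lemma~\ref{local}, the bound \eqref{low} holds for every $d$.
\end{prop}

\begin{proof}
Let $\lambda$ be a central indeterminate, and define polynomials $\gamma_r(x,y,y')$ by
$$\gamma(\lambda y_1-[x,y_1],\dots,\lambda y_{d^2}-[x,y_{d^2}];y')=\sum_{r=0}^{d^2}\gamma_r\lambda^r .$$
Take a power $Q$ of $p$ larger than $\dim_K\M_d(R)$, and put
$$\Pi(z)=\sum_{r=d}^{d^2}\gamma_r^Q\,(\ad x^Q)^{r-d}(z),\qquad f=g(\Pi(z_1),\dots,\Pi(z_t)).$$

Evaluate in $\M_d(R')$, where $R'=K\oplus N'$ is any subalgebra of $R$. Bars denote images in $\M_d(K)$. Let $\xi_1,\dots,\xi_d$ be the eigenvalues of $\bar x$. By \eqref{det},
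$$\sum_r\bar\gamma_r\lambda^r=\bar\gamma\,\lambda^d\prod_{i\ne j}(\lambda-\xi_i+\xi_j).$$
Each $\gamma_r$ is the scalar $\bar\gamma_r$ plus a nilpotent element, so $\gamma_r^Q=\bar\gamma_r^Q$. With $X=x^Q$ we obtain
$$\Pi=\bar\gamma^Q\prod_{i\ne j}\big(\ad X-\xi_i^Q+\xi_j^Q\big).$$

By the Jordan decomposition of $x$, the element $X$ is a linear combination of orthogonal idempotents with sum $1$, the coefficients being the distinct $\xi_i^Q$. So $\ad X$ is diagonalizable, with eigenvalues $\xi_i^Q-\xi_j^Q$. If two of the $\xi_i$ coincide, then $\Pi=0$. Otherwise there are $d$ idempotents $E_i$, each conjugate to $e_{11}$, and
$$\Pi(z)=\kappa\sum_iE_izE_i,\qquad\kappa=\bar\gamma^Q\prod_{i\ne j}(\xi_j^Q-\xi_i^Q).$$
As $E_i\M_d(R')E_i\cong R'$, it follows that $f$ vanishes on $\M_d(R')$ for small $R'$.

In $\M_d(R)$, let $x$ be diagonal with distinct entries in $K$, choose $y,y'$ with $\bar\gamma\ne0$, and put $z_i=v_ie_{11}$. Then $f$ takes the value $\kappa^tg(v_1,\dots,v_t)e_{11}\ne0$. Apply Lemma~\ref{test}.
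\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The upper bounds are Theorem~\ref{upper}. The value $2$ is attained by the noncommutative algebra $\M_{d+1}(k)$. With Example~\ref{nil} this proves (1), and it proves (2) for $\nu\le3$.

Let $\nu\ge4$. By Propositions~\ref{ext} and~\ref{frob} we may use \eqref{low} with $t=\nu-1$ in three cases: $F$ is finite; $\nu$ is odd; or $\nu\ge6$ and $0<\operatorname{char}F<\nu$. This gives the rank $1+\lceil(\nu-2)/d^2\rceil$, as required.

In the remaining cases $\nu$ is even, and $t=\nu-2$ gives the rank $1+\lceil(\nu-3)/d^2\rceil$. If $d^2\nmid\nu-3$, this equals $1+\lceil(\nu-2)/d^2\rceil$. If $d^2\mid\nu-3$ and $\nu\ge6$, the triple is exceptional and this is again $\beta(F,d,\nu)$. Only $\nu=4$, $d=1$ is left, and it is covered by Example~\ref{four}. \qed

\section{Generic algebras and varieties of finite rank}\label{s:appl}

\subsection{Generic algebras}

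Let $A\subseteq\M_n(K)$ be Zariski-closed, and let $C$ be the coordinate ring of the affine variety $A^{(m)}$. The $m$ projections onto $A$ are matrices $Y_1,\dots,Y_m\in\M_n(C)$. A polynomial vanishes at the $Y_i$ iff it is an identity of $A$. So the {\bf generic algebra} $\mathcal Y_m=F\{Y_1,\dots,Y_m\}$ is relatively free.

\begin{cor}
Let $A$ be any $F$-subalgebra of $\M_n(K)$. Suppose the radical of its closure satisfies $J^\nu=0$, which always holds for $\nu=n$. Put $m=\max\{2,\nu-1\}$.
\begin{enumerate}
\item The generic algebra $\mathcal Y_m$ of the closure is PI-equivalent to $A$. In particular $\rk(A)\le\max\{2,n-1\}$, and this is optimal for every $n\ge2$.
\item For any algebra $A'$, we have $A\in\Var(A')$ iff $A$ satisfies all identities of $A'$ in $m$ indeterminates.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{upper}, with Example~\ref{nil} and $\M_2(K)$ for optimality. The condition in (2) says that $\mathcal Y_m\in\Var(A')$.
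\end{proof}

A finite algebra is {\bf critical} if it does not lie in the variety generated by its proper sections.

\begin{cor}
A critical algebra over a finite field $F$ with $J^\nu=0$ is generated by $\max\{2,\nu-1\}$ elements, and this bound is optimal. If it has $1$ and its simple components have degree at least $d$, then $\beta(F,d,\nu)$ elements suffice.
\end{cor}

\begin{proof}
If $\rk(A)\le m$ and $A$ needs more than $m$ generators, then $A$ lies in the variety generated by its proper subalgebras. This gives both bounds. The variety of a finite algebra of rank $\max\{2,\nu-1\}$ with $J^\nu=0$ is generated by its critical sections, so one of these needs that many generators.
\end{proof}

\subsection{Varieties of finite rank}

Since our bound does not involve the semisimple part, it applies to infinite families of algebras, and so has a converse. We use the theorem of Kemer (for infinite fields) and Belov that every finitely generated relatively free PI-algebra over a field embeds in some $\M_n(K)$; see \cite{B} and \cite[Theorem~1.1]{BRV2}.

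\begin{thm}
A variety $\mathcal V$ of algebras over a field $F$ has finite rank iff, for some $\nu$, it is generated by a class of finite dimensional algebras $A$ with $A/J$ separable and $J^\nu=0$. In that case $\rk(\mathcal V)\le\max\{2,\nu-1\}$.
\end{thm}

\begin{proof}
Each such $A$ is Zariski-closed if $F$ is finite. If $F$ is infinite, it is PI-equivalent to $K\otimes_FA$, whose radical is $K\otimes_FJ$. So the bound follows from Theorem~\ref{upper} and Remark~\ref{crit}.

Conversely, the variety of all algebras is generated by the algebras $\M_n(F)$. A proper variety of finite rank is generated by a representable algebra, hence by a Zariski-closed one, and Corollary~\ref{approx} provides the required class.
\end{proof}

\subsection{The role of the hypotheses}

One might hope for a bound in terms of $\nu$ whenever $J^\nu=0$ and $A/J$ is a semisimple PI-algebra. This fails already for $\nu=2$.

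\begin{exmpl}
Let $F$ have characteristic $p$. Put $L=F(\tau_1,\dots,\tau_r)$, $L_0=F(\tau_1^p,\dots,\tau_r^p)$ and $D=L\otimes_{L_0}L$. Let $A=L\oplus D\epsilon$, where $D\epsilon$ is a copy of the $L$-bimodule $D$ with zero multiplication. Then $A$ is finite dimensional over $L_0$, hence representable. Its radical has square zero, and the quotient is a field.

Write $\partial a=1\otimes a-a\otimes1$. We have $[w\epsilon,a]=w\,\partial a\,\epsilon$ and $(\partial a)^p=0$, while $\prod_i(\partial\tau_i)^{p-1}\ne0$. So the left-normed commutator $[x,y_1,\dots,y_N]$ with $N=r(p-1)$ is a nonidentity of $A$. Consider a subalgebra with $m<r$ generators, having images $a_1,\dots,a_m$ in $L$. There the values of this commutator lie in $I^N\epsilon$, where $I$ is the ideal of $D$ generated by the $\partial a_i$, and $I^N=0$. Thus $\rk(A)\ge r$. With infinitely many $\tau_i$ we get a semiprimary PI-algebra of infinite rank.
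\end{exmpl}

The generators also cannot always be found inside $A$ itself.

\begin{exmpl}\label{inside}
All finitely generated subalgebras of $\overline{\F}_p$ are finite, so none is PI-equivalent to $\overline{\F}_p$. Even for finite algebras there is no bound in terms of $\nu$.

Let $F$ be finite and $W=F^{(N)}$, $N\ge2$. For each nonzero linear form $\lambda$ on $W$ choose an extension $L_\lambda$ of $F$, the degrees being distinct primes. Let $A$ consist of all families
$$\left(\begin{pmatrix}0&\lambda(w)&b_\lambda\\0&0&a_\lambda\\0&0&c_\lambda\end{pmatrix}\right)_{\lambda},
\qquad w\in W,\quad a_\lambda,b_\lambda,c_\lambda\in L_\lambda .$$
Then $J^3=0$, so $\rk(A)\le2$. Let $Q$ be the order of the compositum of the $L_\lambda$, and put
$$f_\lambda=(x^Q-x)(y^Q-y)\prod_{\lambda'\ne\lambda}\big(z^{|L_{\lambda'}|}-z\big).$$
Only the $\lambda$-component of a value of $f_\lambda$ can be nonzero, and it vanishes when $\lambda$ kills the $W$-coordinate of $x$. If $\lambda$ does not kill it, then $y=e_{23}$ and $z=ce_{33}$, taken in the $\lambda$-component with $c\in L_\lambda\setminus F$, give a nonzero value. So a PI-equivalent subalgebra must map onto the zero algebra $W$, and it needs at least $N$ generators.
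\end{exmpl}

Finally, finiteness of the rank depends on associativity.

\begin{exmpl}
View the Lie algebra $Ka\oplus Kb$, with $[a,b]=b$, as a Zariski-closed Lie algebra over $\F_p$. The operator $\ad x$ acts on $Kb$ as the $a$-coordinate of $x$. Apply the Moore determinant $\det\big((\ad x_i)^{p^j}\big)_{0\le i,j\le m}$, expanded in any fixed order, to $[y,z]$. For $[y,z]\ne0$ the result vanishes iff the $a$-coordinates of $x_0,\dots,x_m$ are dependent over $\F_p$. So this Lie polynomial vanishes on every $m$-generated $\F_p$-subalgebra, but not on the whole algebra, and the rank is infinite.
\end{exmpl}

\end{document}
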